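\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Real}{\mathbb R}
\newcommand{\Natural}{\mathbb N}
\newcommand{\Free}{{\mathcal F}}
\newcommand{\Lip}{{\mathrm{Lip}}_0}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\set}[1]{\{#1\}}

\begin{document}

\title[Octahedrality in Lipschitz-free spaces]{A direct proof of the
characterisation of octahedrality in Lipschitz-free spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Proch\'azka and Rueda Zoca proved that a Lipschitz-free space is octahedral
exactly when the underlying metric space has the long trapezoid property.
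We give a short proof which needs neither slices nor diameter two properties.
An example shows that a quantitative implication which they left open is false.
\end{abstract}

\maketitle

\section{Introduction}

The Lipschitz-free space $\Free(M)$ is the natural predual of the space of
Lipschitz functions on a metric space $M$ (see Section~\ref{s:notation} and
\cite{god2}), and one would like to read the geometry of its norm from the
distances in $M$. A case in which this has been achieved is octahedrality.
Following Godefroy \cite{god}, the norm of a Banach space $X$ is called
\emph{octahedral} when to each finite-dimensional subspace $Y$ and each
$\varepsilon>0$ there corresponds a unit vector $x\in X$ with
\[
\norm{y+\lambda x}\geq(1-\varepsilon)(\norm{y}+\abs{\lambda})
\qquad(y\in Y,\ \lambda\in\Real).
\]
Becerra Guerrero, L\'opez-P\'erez and Rueda Zoca \cite{blrlip} showed that
$\Free(M)$ has such a norm if $M$ is unbounded or is not uniformly discrete.
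Proch\'azka and Rueda Zoca \cite[Theorem 3.1]{pr} then found the exact
condition on $M$, the \emph{long trapezoid property} (LTP), together with an
equivalent extension property of Lipschitz functions.

Their proof of necessity goes through the dual space. It starts from the
theorem that $X$ is octahedral if and only if all convex combinations of
$w^*$-slices of the dual ball have diameter two \cite[Theorem 2.1]{blrocta}.
From this they derive a proposition on norming sets, and they reach the metric
inequality by estimating a suitable Lipschitz function for each pair of points.
For sufficiency they define an extension at two points in succession, apply
McShane's theorem, distinguish two cases, and conclude by means of a
reformulation of octahedrality from \cite[Proposition 2.1]{hlp}. Related
characterisations have since been obtained in \cite{ost,hko}. The SD2P
characterisation in \cite[Section 3]{hko}, for instance, again uses convex
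combinations of slices and the two-step extension.

In this note we prove the whole equivalence (Theorem~\ref{t:main}) directly
from Godefroy's definition. The main simplification is that necessity can be
proved inside $\Free(M)$. Octahedrality makes a certain concave function small
somewhere on the unit ball, hence at a molecule, and the triangle inequality
applied to one linear identity then gives the LTP. The duality theorem, the
proposition on norming sets and the auxiliary Lipschitz functions all
disappear. For sufficiency we write the extension on all of $M$ as the minimum
of two explicit functions, so that no cases arise. The only external tool is
the Hahn--Banach theorem.

Several ingredients come from earlier work. The order of the implications, and
the use of extended norming functions in the last of them, are those of
\cite{pr}. Our extension is a rearrangement of the one in \cite{pr}, and both
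rest on McShane's formula \cite{mcs}. The concavity argument is the familiar
principle that a continuous concave function has the same infimum on a set and
on its closed convex hull; it takes the place of \cite[Proposition 3.2]{pr}.
The link between the distance of two molecules and the trapezoid inequality
appears in \cite{pr} and, in a sharp form, in \cite[Lemma 1.2]{vee}. None of
these results is assumed below.

Finally, Example~\ref{e:constant}, which plays no part in the proof, answers in
the negative a question raised in \cite[Remark 3.3]{pr}.

\section{Notation and preliminary results}\label{s:notation}

Scalars are real, and $B_X$ and $S_X$ stand for the closed unit ball and the
unit sphere of a Banach space $X$. Throughout, $(M,d)$ is a metric space with at
least two points and a base point $0$. Finite subsets of $M$ are understood to
be non-empty.

The space $\Lip(M)$ consists of the Lipschitz functions $f:M\to\Real$ with
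$f(0)=0$, normed by the least Lipschitz constant. The evaluations $\delta_x$,
$x\in M$, satisfy $\norm{\delta_x-\delta_y}=d(x,y)$ in $\Lip(M)^*$. Their closed
linear span is $\Free(M)$, and $\Free(M)^*=\Lip(M)$ (see \cite{god2}). The unit
vectors
\[
m_{xy}:=\frac{\delta_x-\delta_y}{d(x,y)}\qquad(x\neq y)
\]
are called \emph{molecules}. By the definition of the Lipschitz norm,
$\norm{f}=\sup_{x\neq y}f(m_{xy})$ for all $f\in\Lip(M)$. Hence, by the
Hahn--Banach separation theorem,
\begin{equation}\label{eq:hull}
B_{\Free(M)}=\overline{\operatorname{conv}}\,\set{m_{xy}:x\neq y}.
\end{equation}

\section{Main results}\label{s:main}

Here is the theorem of Proch\'azka and Rueda Zoca. Condition (3) is the LTP.

\begin{theorem}\label{t:main}
The following conditions on $M$ are equivalent.
\begin{enumerate}
\item $\Free(M)$ has an octahedral norm.
\item Given a finite set $N\subseteq M$ and $\varepsilon>0$, one can choose
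distinct $u,v\in M$ so that each $1$-Lipschitz $f:N\to\Real$ is the restriction
of a $(1+\varepsilon)$-Lipschitz $\tilde f:M\to\Real$ with
$\tilde f(u)-\tilde f(v)\geq d(u,v)$.
\item Given a finite set $N\subseteq M$ and $\varepsilon>0$, one can choose
distinct $u,v\in M$ so that
\[
(1-\varepsilon)\bigl(d(x,y)+d(u,v)\bigr)\leq d(x,u)+d(y,v)\qquad(x,y\in N).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (3): Fix $N$ and $\varepsilon$, and put
\[
\varphi(\mu):=\sum_{x,y\in N,\ x\neq y}\bigl(2-\norm{m_{xy}-\mu}\bigr)
\qquad(\mu\in B_{\Free(M)}).
\]
The finitely many summands are non-negative, concave and continuous, and
octahedrality gives $\inf\varphi=0$. So $\set{\varphi\geq\varepsilon}$ is a
proper closed convex subset of $B_{\Free(M)}$, and by \eqref{eq:hull} it misses
some molecule $m_{uv}$. Thus $\norm{m_{xy}-m_{uv}}>2-\varepsilon$ for all
distinct $x,y\in N$. With $a=d(x,y)$ and $b=d(u,v)$ we have
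\[
(a+b)(m_{xy}-m_{uv})
=(\delta_x-\delta_u)+(\delta_v-\delta_y)+b\,m_{xy}-a\,m_{uv}.
\]
Taking norms yields $(2-\varepsilon)(a+b)\leq d(x,u)+d(y,v)+a+b$, which is the
inequality in (3). For $x=y$ that inequality follows from the triangle
inequality.

\medskip
(3) $\Rightarrow$ (2): Fix $N$ and $\varepsilon$, and let $L=1+\varepsilon$.
By (3) there are $u\neq v$ with
\begin{equation}\label{eq:trapezoid}
d(x,y)+d(u,v)\leq L\,d(x,u)+L\,d(y,v)\qquad(x,y\in N).
\end{equation}
For a $1$-Lipschitz $f:N\to\Real$, let $\tilde f:=\min\set{g,h}$, where
\[
g(t):=\min_{x\in N}\bigl(f(x)+L\,d(x,t)\bigr),\qquad
h(t):=g(u)-d(u,v)+L\,d(t,v).
\]
As a minimum of $L$-Lipschitz functions, $\tilde f$ is $L$-Lipschitz on $M$. It
extends $f$, because for $y\in N$ we have $g(y)=f(y)$ and, by
\eqref{eq:trapezoid},
\[
h(y)\geq\min_{x\in N}\bigl(f(x)+d(x,y)\bigr)=f(y).
\]
Since $L\geq1$ we have $h(u)\geq g(u)$, and therefore
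$\tilde f(u)-\tilde f(v)\geq g(u)-h(v)=d(u,v)$.

\medskip
(2) $\Rightarrow$ (1): Let $Y\subseteq\Free(M)$ be a finite-dimensional subspace
and $0<\varepsilon<1$. As $S_Y$ is compact, there is a finite set $N\ni0$ such
that each $\mu\in Y$ is within $\varepsilon\norm{\mu}$ of some
$\nu\in\operatorname{span}\set{\delta_x:x\in N}$. Take $u,v$ from (2). Given such
$\mu$ and $\nu$, pick $f\in B_{\Lip(M)}$ with $f(\nu)=\norm{\nu}$, and let
$\tilde f$ extend $f|_N$ as in (2). For $\lambda\geq0$,
\[
(1+\varepsilon)\norm{\nu+\lambda m_{uv}}
\geq\tilde f(\nu+\lambda m_{uv})\geq\norm{\nu}+\lambda,
\]
and hence
\[
\norm{\mu+\lambda m_{uv}}
\geq(1-\varepsilon)(\norm{\nu}+\lambda)-\varepsilon\norm{\mu}
\geq(1-3\varepsilon)(\norm{\mu}+\lambda).
\]
Replacing $\mu$ by $-\mu$ takes care of $\lambda<0$.
\end{proof}

\begin{remark}
Octahedrality is often defined by the formally weaker requirement that, for all
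$x_1,\dots,x_n\in S_X$ and $\varepsilon>0$, some $y\in S_X$ satisfies
$\norm{x_i+y}>2-\varepsilon$ for every $i$. This requirement already gives
$\inf\varphi=0$, so the proof establishes the theorem for both definitions.
\end{remark}

We close with the quantitative question. For $0<r<1$ consider two properties
of $M$.
\begin{enumerate}
\item[(A$_r$)] Whenever $\mu_1,\dots,\mu_n\in S_{\Free(M)}$ and $\varepsilon>0$,
some molecule $m_{uv}$ satisfies $\norm{\mu_i+m_{uv}}\geq2-r-\varepsilon$ for
all $i$.
\item[(B$_r$)] Condition (2) of Theorem~\ref{t:main} holds for
$0<\varepsilon<1-r$ with the Lipschitz constant $(1-r-\varepsilon)^{-1}$ in
place of $1+\varepsilon$.
\end{enumerate}
It is observed in \cite[Remark 3.3]{pr} that (A$_r$) implies (B$_r$), and that
(B$_r$) gives back the estimate in (A$_r$) with $2-2r$ instead of $2-r$.
Whether (B$_r$) implies (A$_r$) is left open there. A reweighting of the graph
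used in \cite[Section 4]{pr} shows that it does not, and that $2-2r$ cannot be
improved when $r\leq\frac12$.

\begin{example}\label{e:constant}
Let $0<r<1$ and $\theta=\max\set{1-r,\frac12}$. On
$M=\set{0,z}\cup\set{x_n:n\in\Natural}$ put $d(0,x_n)=d(z,x_n)=\theta$, and let
all other distances between distinct points be $1$. Then $M$ satisfies (B$_r$)
and fails (A$_r$).
\end{example}

\begin{proof}
All non-zero distances lie in $[\frac12,1]$, so $d$ is a metric. Given a finite
set $N$, choose distinct $u,v\in\set{x_n:n\in\Natural}\setminus N$. For
$x,y\in N$,
\[
\theta\bigl(d(x,y)+d(u,v)\bigr)\leq2\theta\leq d(x,u)+d(y,v).
\]
This is \eqref{eq:trapezoid} with $L=1/\theta$, and $1\leq L\leq(1-r)^{-1}$. The
function $\min\set{g,h}$ from the proof of Theorem~\ref{t:main} therefore gives
(B$_r$).

Since $2\theta<2-r$, to disprove (A$_r$) it is enough to check that
\[
\min\set{\norm{m_{0z}+m_{uv}},\ \norm{m_{z0}+m_{uv}}}\leq2\theta
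\qquad(u\neq v).
\]
If $\set{u,v}=\set{0,z}$, the minimum is $0$. If neither $u$ nor $v$ lies in
$\set{0,z}$, then $m_{0z}+m_{uv}=(\delta_0-\delta_v)+(\delta_u-\delta_z)$ has
norm at most $2\theta$. In the remaining case we may suppose that
$\set{u,w}=\set{0,z}$ for some $w$ and that $v=x_n$, because the minimum is
symmetric in $u$ and $v$. Then
$m_{wu}+m_{uv}=(\delta_w-\delta_v)+(1-\theta)m_{uv}$ has norm at most
$1\leq2\theta$.
\end{proof}

\end{document}
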